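\documentclass[amssymb,aps,prl,amsmath]{revtex4}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}

\begin{document}

\title{Finite Memory, the Rate of Quantum Decoherence
and the Church-Turing Thesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It has been proposed that Hilbert space is finitely fine-grained, and that this
accounts both for the loss of coherence in large systems and for the
Church-Turing thesis. We determine what finiteness implies, with no assumption
about how states are stored. If a $D$-level system is supported by $\mu$
classical bits per independent amplitude, its least possible rate of decoherence
under random unitary steps is $2^{-\mu}$ per step. This holds up to absolute
constant factors in every dimension, and exactly as $D\to\infty$. The memory
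needed to reproduce $T$ arbitrary steps within one percent is
$(D-1)(\log_2T+O(1))$ bits, uniformly in $D$ and $T$. A finite set of states does
not, however, secure the thesis: a finite automaton observing one finitely
fine-grained spin can recognize an undecidable language with bounded error. This
answers a question of Say and Yakary{\i}lmaz. The thesis is recovered when the
transition probabilities are computable, which is possible within the same
memory bound.
\end{abstract}
\maketitle

The formalism of quantum mechanics allows any real number to appear in a
Hamiltonian or an observable. Nielsen \cite{niels} pointed out that some of these
operators, if realized, would evaluate functions that no Turing machine can
evaluate, contrary to the physical form of the {\em Church-Turing thesis}.
Srikanth \cite{srik04} proposed to remove the conflict by means of his
computational model of quantum measurement (CMQM) \cite{srik03}. In that model,
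nature stores each amplitude to a finite precision of $\mu$ bits. A uniform
superposition of more than about $\mu$ qubits cannot then be resolved, and is
postulated to collapse. The classical behaviour of large systems is taken as
evidence that the universe has finite memory, and finite memory as the reason why
the thesis holds. Other discretizations of Hilbert space have since been
proposed \cite{bhz,palmer}, and limits of a few hundred coherent qubits have been
inferred by comparing the number of amplitudes with the number of available bits
\cite{davies,palmer}. These arguments assume a particular way of storing a state.

The known results that are free of this assumption mostly concern exact
simulation or a single step. No finite set of hidden states reproduces a qubit
exactly \cite{hardy}, and a qubit undergoing successive rotations can replace
arbitrarily many bits \cite{galvao}. An exact Markovian model of a $D$-level
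system needs $2D-2$ continuous variables \cite{montina}. For one preparation
followed by one measurement, a small constant error already requires $\Omega(D)$
bits \cite{montanaro}, the attainable cross-entropy fidelity has been bounded
\cite{kretschmer}, and exact simulation is possible with $O(D\log D)$ bits on
average \cite{csb}. For many steps, Betelu \cite{betelu} estimated, assuming
independent rounding errors, that a particular number format sustains a number of
gates exponential in its word length. Huffman, Pavlichin and Weissman
\cite{huffman} found similar scaling numerically. Neither work excludes a better
way of using the memory.

The present work finds the optimal relation between memory, dimension and
coherence time, over all ways of using the memory. To our knowledge, it gives the
first lower bound that is tight jointly in the dimension and the number of steps,
and the first exact value of the limiting decoherence rate. A loss of coherence,
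which CMQM postulates, is thereby derived from finiteness alone, although it does
not set in at $\mu$ qubits. We then return to computability, and show that the
thesis depends on the transition probabilities and is not guaranteed by a finite
number of states.

By an {\em experiment} of length $T$ we mean the following. A system of dimension
$D\ge2$ starts in a basis state $\psi_0$, undergoes unitaries $U_1,\ldots,U_T$,
and is measured in an orthonormal basis $B=(b_1,\ldots,b_D)$. Write
$\psi_t=U_t\cdots U_1\psi_0$. A {\em finite model} replaces the system by a
register with $N$ possible values, which starts from a fixed value $\lambda_0$.
At step $t$ the new value $\lambda_t$ is drawn from a distribution that depends
on $t$, $\lambda_{t-1}$ and $U_t$. The outcome $i$ is drawn from a distribution
that depends on $\lambda_T$ and $B$. These rules are measurable and otherwise
arbitrary. They need not be computable, and $\lambda_t$ need not label a vector.
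They may also share a random seed independent of the settings, since all the
estimates below can be made conditional on the seed and then averaged. The
{\em memory} and the {\em resolution} of the model are
\be
M=\log_2N,\qquad \mu=\frac{M}{D-1},
\ee
so that $\mu$ counts bits per independent complex amplitude.

We judge a model in two ways. Its {\em error} is the largest total variation
distance between its outcome distribution and the Born distribution, over
experiments of length $T$. Let $M(D,T)$ be the least memory that allows an error
of at most $1/100$. Next, let the $U_t$ and $B$ be independent and Haar
distributed, as they will be in all the lower bounds. The model's
{\em fidelity} is the normalized linear cross-entropy
\be
F_T=\frac{D+1}{D-1}\,(\E s-1),\qquad s=D\,|\langle b_i|\psi_T\rangle|^2 .
\ee
It equals 1 in quantum mechanics and 0 for uniformly random outcomes. With
$F_T^*$ its supremum over models with $N$ values, the {\em least decoherence
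rate} is $\gamma(D,N)=1-\limsup_{T\to\infty}(F_T^*)^{1/T}$.

Our main result is the following {\em resolution law}. {\em For all $D\ge2$ and
$N\ge1$,}
\be
\label{eq:rate}
\tfrac25\cdot2^{-\mu}\le\gamma(D,N)\le10^3\cdot2^{-\mu}.
\ee
{\em For every fixed $\mu>0$,}
\be
\label{eq:limit}
\lim_{D\to\infty}\gamma\big(D,\lfloor2^{\mu(D-1)}\rfloor\big)=2^{-\mu}.
\ee
{\em There is an absolute constant $C$ such that, for all $D\ge2$ and $T\ge1$,}
\be
\label{eq:memory}
(D-1)(\log_2T-C)\le M(D,T)\le(D-1)(\log_2T+C).
\ee
We prove the three lower bounds first, and then construct models that attain
them.

The idea is to follow what the register knows about the true state. For each
value $j$ of positive probability, define the traceless Hermitian operator
\be
X_t(j)=\E\big[\,\proj{\psi_t}\;\big|\;\lambda_t=j\,\big]-I/D,
\ee
and write $X_t=X_t(\lambda_t)$. The unitary $U_t$ is independent of
$(\psi_{t-1},\lambda_{t-1})$. Given $\lambda_{t-1}$ and $U_t$, the value
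$\lambda_t$ is independent of $\psi_{t-1}$. Hence
$X_t=\E[U_tX_{t-1}U_t^\dagger\,|\,\lambda_t]$. We use two norms. The first,
$\|X\|_+$, is the sum of the positive eigenvalues, which is half the trace norm.
The second is the Hilbert-Schmidt norm $\|X\|_2$. For either one,
$\|X_t(j)\|=\tr Y_jX_t(j)$ for a suitable $Y_j$. In the first case $Y_j$ is the
projector onto the positive eigenspaces, and has rank less than $D$. In the
second it is $X_t(j)/\|X_t(j)\|_2$, or zero if $X_t(j)=0$. Therefore
\be
\label{eq:step}
\E\|X_t\|=\E\tr\big(Y_{\lambda_t}U_tX_{t-1}U_t^\dagger\big)
\le\E\max_{j\le N}\tr\big(Y_jU_tX_{t-1}U_t^\dagger\big).
\ee
An expected maximum over messages also underlies the single-step bound of
Ref.~\cite{kretschmer}. Here we bound the maximum by a multiple of the same norm
of $X_{t-1}$, so that the estimate can be iterated, starting from $\|X_0\|\le1$.
At the final measurement, the same independence properties give, for either norm,
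\be
\label{eq:read}
\E s-1=D\,\E\langle b_i|X_T|b_i\rangle\le D\,\E\|X_T\|,
\qquad F_T\le3D\,\E\|X_T\|.
\ee

To prove the lower bound in Eq.~(\ref{eq:rate}), we take the first norm. A
traceless Hermitian $X$ is $\|X\|_+$ times a convex combination of operators
$\proj{u}-\proj{v}$ with $u,v$ orthonormal, as one sees by pairing its positive
and negative eigenvectors. Since the maximum is convex, Eq.~(\ref{eq:step}) gives
\be
\E\|X_t\|_+\le\big(1-\E\min_jZ_j\big)\,\E\|X_{t-1}\|_+,\qquad
Z_j=\langle u|(I-Y_j)|u\rangle+\langle v|Y_j|v\rangle ,
\ee
where $(u,v)$ is now a uniformly random orthonormal pair. If $Y_j=0$ then
$Z_j=1$. Suppose that $Y_j$ has rank $r$, with $1\le r\le D-1$. The first term of
$Z_j$, call it $\xi$, has the Beta$(D-r,r)$ distribution. Given $u$, the vector
$v$ is uniform in $u^\perp$, which contains an $(r-1)$-dimensional subspace of
the range of $Y_j$. The second term is thus at least the weight $\xi'$ of $v$ in
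that subspace. For $r\ge2$, this weight is Beta$(r-1,D-r)$ and independent of
$u$. Dropping the powers of $1-\xi$ and $1-\xi'$ from the two densities, we find
for $0\le x<1$ that
\be
\label{eq:ball}
\Pr[Z_j\le x]\le\frac{(D-1)!\,(D-2)!}{(r-1)!\,(r-2)!\,[(D-r-1)!]^2}
\iint_{\xi+\xi'\le x}\xi^{D-r-1}(\xi')^{r-2}\,d\xi\,d\xi'
=\binom{D-2}{r-1}x^{D-1}.
\ee
For $r=1$ the final bound follows from $\Pr[\xi\le x]=x^{D-1}$. The exponent
$D-1$ does not depend on the rank, which is why no choice of encoding can change
the scaling. The binomial coefficient is at most $2^{D-2}$. A union bound gives
$\Pr[\min_jZ_j\le x]\le(x/x_0)^d$, where $d=D-1$ and
$x_0=2^{-\mu-1+1/d}\le1$. Consequently
\be
\E\min_jZ_j\ge\int_0^{x_0}\big[1-(x/x_0)^d\big]dx=\frac{d\,x_0}{d+1}
\ge\frac{d+\ln2}{2(d+1)}\,2^{-\mu}\ge\tfrac25\cdot2^{-\mu},
\ee
and so
\be
\label{eq:decay}
\E\|X_T\|_+\le\big(1-\tfrac25\cdot2^{-\mu}\big)^T .
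\ee
With Eq.~(\ref{eq:read}), this proves the lower bound in Eq.~(\ref{eq:rate}).

For the lower bound in Eq.~(\ref{eq:limit}) we take the second norm. Fix $\mu>0$
and let $N=\lfloor2^{\mu(D-1)}\rfloor$. By Eqs.~(\ref{eq:step}) and
(\ref{eq:read}), it is enough to show that
\be
\label{eq:sharp}
\E\max_{j\le N}\tr(Y_jUXU^\dagger)\le1-2^{-\mu}+o(1)\qquad(D\to\infty),
\ee
uniformly over traceless Hermitian $X,Y_1,\ldots,Y_N$ of Hilbert-Schmidt norm at
most 1. Let $r=\lceil\sqrt D\rceil$. Split $X=X'+X''$, where $X'$ retains the $r$
eigenvalues of largest modulus, and split each $Y_j$ likewise. The doubly primed
parts have operator norm $\|\cdot\|_\infty$ at most $r^{-1/2}$, and
\be
\tr(Y_jUXU^\dagger)=\tr(Y_j'UX'U^\dagger)+G_j(U),\qquad
G_j(U)=\tr(Y_jUX''U^\dagger)+\tr(Y_j''UX'U^\dagger).
\ee
The remainder satisfies $|G_j|\le2$. Its mean is $-\tr Y_j'\,\tr X'/D\le r/D$,
and it is $4r^{-1/2}$-Lipschitz in the Hilbert-Schmidt metric. An
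$\ell$-Lipschitz function of a Haar unitary exceeds its mean by $x$ with
probability at most $\exp(-c_0Dx^2/\ell^2)$, where $c_0>0$ is absolute
\cite{meckes}. For each fixed $x>0$, therefore,
$\Pr[\max_jG_j>r/D+x]\le N\exp(-c_0Drx^2/16)$. This tends to zero because
$\ln N=O(D)$ and $r\to\infty$. Hence $\E\max_jG_j\le o(1)$.

For the main term, let $P$ and $Q_j$ be projectors of rank $r$ that carry $X'$
and $Y_j'$, and put $A_j=Q_jUP$. Then $\tr(Y_j'UX'U^\dagger)\le\|A_j\|_\infty^2$
by the Cauchy-Schwarz inequality. For a uniform unit vector $v$ in $r$
dimensions, $\E(\proj{v})^{\otimes k}$ is the projector onto the symmetric
subspace, divided by its dimension $m_r=\binom{k+r-1}{k}$. Take $v$ uniform in
the range of $P$. Averaging over $v$ gives
$\E_v\|A_jv\|^{2k}\ge\|A_j\|_\infty^{2k}/m_r$, while averaging over $U$ gives
$\E_U\|A_jv\|^{2k}=m_r/m_D$. Thus
\be
\label{eq:moment}
\E\max_j\|A_j\|_\infty^2\le\Big(\sum_j\E\|A_j\|_\infty^{2k}\Big)^{1/k}
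\le\big(Nm_r^2/m_D\big)^{1/k}.
\ee
Choose $k=\lceil(2^\mu-1)D\rceil$. Then $\ln m_r=O(\sqrt D\ln D)$, and Stirling's
formula gives $m_D=e^{o(D)}\,2^{\mu D}(1-2^{-\mu})^{-k}$. The right side of
Eq.~(\ref{eq:moment}) tends to $1-2^{-\mu}$, which proves Eq.~(\ref{eq:sharp}).

The lower bound in Eq.~(\ref{eq:memory}) needs a further idea, because
Eq.~(\ref{eq:read}) loses a factor that grows with $D$. We claim that an error of
at most $1/100$ forces
\be
\label{eq:claim}
\E\|X_T\|_+\ge c_1
\ee
for an absolute constant $c_1>0$. Equation~(\ref{eq:decay}) then gives
$\frac25T2^{-\mu}\le\ln(1/c_1)$, which is the required bound. The reason for the
claim is that the amplitude of an observed outcome is rarely close to zero,
whereas a register that knows little about the state cannot avoid small
amplitudes. To detect the difference, let
\be
f(z)=e^{-|z|^2}-5e^{-9|z|^2},\qquad z\in\mathbb{C}.
\ee
This function takes values in $[-4,1]$. Let $L$ be a constant that bounds both
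$|\nabla f|$ and $|z||\nabla f|$. If $\zeta$ is a standard complex Gaussian, with
$\E|\zeta|^2=1$, then for every $w\in\mathbb{C}$,
\be
\label{eq:witness}
\E\big[|\zeta|^2f(\zeta)\big]=\tfrac14-\tfrac5{100}=\tfrac15,\qquad
\E f(w+\zeta)=\tfrac12(y-y^{9/5})\le\tfrac12(y-y^2)\le\tfrac18,
\ee
where $y=e^{-|w|^2/2}$. (In optical terms, $f$ separates the Husimi function of a
single photon from those of all coherent states.) We compare the two predictions
for the mean of $f(\sqrt D\langle b_i|\psi_T\rangle)$. By the Born rule, the
quantum mean is $\E[|z|^2f(z)]$, where $z=\sqrt D\langle b|\psi_T\rangle$ for a
uniform unit vector $b$. As $D\to\infty$, $z$ converges in distribution to
$\zeta$, and this mean tends to $1/5$.

To bound the mean in a model, fix $\lambda_T$, put $\rho=X_T+I/D$, and define
$h(g)=\E[f(\langle g|\psi_T\rangle)\,|\,\lambda_T]$ for $g\in\mathbb{C}^D$.
However the outcome is chosen, the conditional mean is at most
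$\E_B\max_ih(\sqrt D\,b_i)$. Let $P$ now project onto the eigenspaces of $X_T$
with eigenvalue above $1/D$, and let $Q=I-P$. Then $\tr P\rho\le2\|X_T\|_+$ and
$Q\rho Q\le2I/D$. Take $g$ to be a standard complex Gaussian vector. For fixed
$Pg$ and a fixed unit vector $\psi$, the number $\langle g|\psi\rangle$ is
distributed as $\langle Pg|\psi\rangle+\|Q\psi\|\zeta$. Since
$1-\|Q\psi\|\le\|P\psi\|^2$, Eq.~(\ref{eq:witness}) gives
\be
\E[h(g)\,|\,Pg]\le\tfrac18+L\tr P\rho\le\tfrac18+2L\|X_T\|_+ .
\ee
For $v$ in the range of $Q$, we have
$|h(g+v)-h(g)|\le L\langle v|\rho|v\rangle^{1/2}\le L\sqrt{2/D}\,\|v\|$. By
Gaussian concentration \cite{ledoux}, $h(g)$ exceeds its conditional mean by $x$
with probability at most $\exp(-Dx^2/2L^2)$. The vector $b=g/\|g\|$ is uniform,
and $|h(\sqrt D\,b)-h(g)|\le L\,|\ln(\|g\|/\sqrt D)|$. For fixed $x>0$, this
exceeds $x$ with probability exponentially small in $D$, since $\|g\|^2$ is a sum
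of $D$ independent exponential variables of mean 1. We now take a union bound
over the $D$ basis vectors, use $h\le1$, and average over $\lambda_T$. The
model's mean is at most $\frac18+2L\,\E\|X_T\|_++o(1)$, where the last term
depends on $D$ alone.

An error of $1/100$ changes the mean of $f$ by at most $1/20$. Hence
$2L\,\E\|X_T\|_+\ge\frac15-\frac1{20}-\frac18-o(1)=\frac1{40}-o(1)$, which proves
Eq.~(\ref{eq:claim}) for all $D$ above an absolute constant $D_0$. For
$D\le D_0$, we use the quantum moments $\E s=2D/(D+1)\ge4/3$ and
$\E s^2=6D^2/[(D+1)(D+2)]\le6$. Since $s\ge0$, moving probability $1/100$ lowers
its mean by at most $\sqrt{6/100}<1/4$, by the Cauchy-Schwarz inequality. The
model therefore has $\E s-1>1/12$, and Eq.~(\ref{eq:read}) gives
$\E\|X_T\|_+>1/(12D_0)$. This completes the proof of the lower bounds.

We turn to the models that attain them. For $0<\eta\le1$, call a finite set of
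rays an {\em $\eta$-grid} if, for every unit vector $\psi$, the state
\be
\label{eq:depol}
(1-\eta)\proj{\psi}+\eta I/D
\ee
is a mixture of these rays. An $\eta$-grid defines a finite model. The register
holds a ray $\phi$, initially $\psi_0$. When $U$ acts, the register jumps to a
ray drawn from the mixture for $\psi=U\phi$. (Taking the weights of least
Euclidean norm makes this choice measurable.) At the end, the Born rule is
applied to the stored ray. By linearity, the statistics are exactly those of
quantum mechanics with depolarizing noise of strength $\eta$ at each step. Thus
$F_T=(1-\eta)^T$, and the error is at most $T\eta$. It remains to find small
grids.

An explicit grid comes from rounding with triangular dither, a device known in
signal processing \cite{dither}. Write a real number as $k+y$, with $k$ an
integer and $|y|\le1/2$. Round it to $k-1$, $k$ or $k+1$ with the respective
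probabilities
\be
\tfrac12\big(\tfrac12-y\big)^2,\qquad\tfrac34-y^2,\qquad
\tfrac12\big(\tfrac12+y\big)^2 .
\ee
Whatever $y$ is, the rounding error has mean 0, variance $1/4$ and modulus at
most $3/2$. Given $\psi$, let $l$ be the first index for which the coordinate
$a=\langle l|\psi\rangle$ has the largest modulus, so that $|a|\ge D^{-1/2}$. Put
\be
R=\sqrt{D/(2\eta)},\qquad m=\lceil D|a|\rceil,\qquad z=\frac{Rm}{Da}\,\psi .
\ee
Then $z_l=Rm/D$ and $R\le\|z\|\le R(1+D^{-1/2})$. Leave $z_l$ unchanged, and
round the real and imaginary parts of the other $d=D-1$ coordinates
independently. The resulting vector $w$ satisfies
\be
\E\proj{w}+\tfrac12\proj{l}=\proj{z}+\tfrac12I .
\ee
Divided by its trace, this identity expresses the state (\ref{eq:depol}), with
$\eta'=D/(2\|z\|^2+D)<\eta$ in place of $\eta$, as a mixture of the rays $w$ and
a basis ray. A further admixture of the basis rays, uniformly weighted, raises
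$\eta'$ to $\eta$.

To count these rays, note that each is specified by $l$, $m$ and a point of
$\mathbb{Z}^{2d}$, the origin giving the basis rays. There are at most
$D^2\le4^d$ choices of $(l,m)$. The unit cubes centred at the lattice points that
occur lie in a ball of radius
$R(1+D^{-1/2})+2\sqrt{2d}\le5\sqrt{d/\eta}$. The number of rays is therefore at
most
\be
\label{eq:count}
4^d\,\frac{\pi^d}{d!}\Big(\frac{25d}{\eta}\Big)^d
\le\Big(\frac{100\pi e}{\eta}\Big)^d\le\Big(\frac{10^3}{\eta}\Big)^{D-1}.
\ee
The choice $\eta=10^3\cdot2^{-\mu}$ proves the upper bound in
Eq.~(\ref{eq:rate}), which is trivial if this number exceeds 1. The choice
$\eta=1/(100T)$ proves the upper bound in Eq.~(\ref{eq:memory}).

The exact constant in Eq.~(\ref{eq:limit}) is attained by a random grid. It is
known that $N$ random rays approximate a random state with mean infidelity of
about $N^{-1/(D-1)}$ \cite{jindal}. We need a statement about all states at once,
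of the kind that Aubrun and Szarek \cite{aubrun} obtained with $e^{O(D)}$ random
rays, but with the exact exponent. Fix $2^{-\mu}<\eta<1$, choose $\delta>0$ with
$\eta-2\delta>2^{-\mu}$, and draw $N=\lfloor2^{\mu(D-1)}\rfloor$ independent
uniform unit vectors $\phi_j$. Let ${\cal A}$ be the set of traceless Hermitian
operators with largest eigenvalue 1. By the separating hyperplane theorem, the
$\phi_j$ form an $\eta$-grid if
\be
\label{eq:dual}
\max_j\langle\phi_j|A|\phi_j\rangle\ge1-\eta\qquad\mbox{for all }A\in{\cal A}.
\ee
Every $A\in{\cal A}$ has $\|A\|_2\le D$, so ${\cal A}$ contains a $\delta$-net in
this norm with at most $(3D/\delta)^{D^2}$ elements. Fix one such $A$, with top
eigenvector $e$. Up to phase, a uniform vector is
$\phi=\sqrt x\,e+\sqrt{1-x}\,\chi$, where $\Pr[x\ge1-y]=y^{D-1}$ and $\chi$ is
independent of $x$ and uniform in $e^\perp$. Then
$\langle\phi|A|\phi\rangle=x+(1-x)\langle\chi|A|\chi\rangle$. The variable
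$\langle\chi|A|\chi\rangle$ is at most 1, and its mean $-1/(D-1)$ is at least
$-\delta/2$ for large $D$. It is therefore at least $-\delta$ with probability at
least $\delta/4$, and
\be
\Pr\big[\langle\phi|A|\phi\rangle\ge1-\eta+\delta\big]
\ge\tfrac14\delta\,(\eta-2\delta)^{D-1}.
\ee
The probability that all $N$ vectors miss this event, for some element of the
net, is at most $(3D/\delta)^{D^2}\exp[-\frac14\delta N(\eta-2\delta)^{D-1}]$. It
tends to zero, because $N(\eta-2\delta)^{D-1}$ grows exponentially with $D$.
Passing from the net to ${\cal A}$ costs at most $\delta$. Hence
Eq.~(\ref{eq:dual}) can be satisfied, and $\gamma\le\eta$, for all large $D$.
Letting $\eta$ decrease to $2^{-\mu}$ completes the proof of the resolution law.

Some numbers illustrate what the law says about the boundary between the quantum
and the classical. If the resolution $\mu$ is fixed, finiteness forces no
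threshold in the size of the system. With $\mu=256$, the grid of
Eq.~(\ref{eq:count}) has $\eta<10^{-74}$. Its error after $10^{61}$ steps, about
the age of the universe in Planck times, is below $10^{-13}$ for any number of
qubits. The threshold at $\mu$ qubits in CMQM is thus a property of its
fixed-point number format. If instead the total memory $M$ is fixed, a threshold
is unavoidable, since $n$ qubits receive only $\mu=M/(2^n-1)$ bits per amplitude.
Take $M=10^{120}$, the cosmological estimate of Ref.~\cite{lloyd}. By
Eq.~(\ref{eq:rate}), 390 qubits can be sustained with $\gamma<10^{-116}$, whereas
398 qubits have $\gamma>1/8$. This gives a precise meaning, independent of the
encoding, to the figure of about 400 qubits suggested by Davies \cite{davies}.

These bounds extend to local gates, provided the circuit is long. Any unitary on
$n$ qubits is a product of $O(4^n)$ two-qubit gates \cite{vms}. Grouping gates
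into blocks of this length and applying Eq.~(\ref{eq:memory}), we see that a
model with error at most $1/100$ on all circuits of $K$ two-qubit gates needs
$\mu\ge\log_2K-2n-O(1)$, while $\mu=\log_2K+O(1)$ suffices. No failure is implied
for a circuit whose description fits in the memory, since a model could simply
record it.

We now ask whether a finite set of states restores the Church-Turing thesis.
Consider, as in Refs.~\cite{niels,srik04}, a spin $\frac12$ that is prepared up,
rotated by $\exp(-i\theta\sigma_x)$ and measured along $z$. On an $\eta$-grid it
has finitely many states, and it is found up with probability
\be
\label{eq:coin}
p=(1-\eta)\cos^2\theta+\eta/2 .
\ee
An observer with unlimited memory could estimate $p$, computable or not, by
counting outcomes. So let the observer also be finite: a {\em two-way
probabilistic finite automaton}. Such a machine has finitely many internal states,
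tosses coins, and moves a head in both directions over a read-only input word. It
has no counter and cannot write. Say and Yakary{\i}lmaz \cite{say} showed that
quantum machines of constant size can recognize undecidable languages with bounded
error, and asked whether these classical automata can do so. Dimitrijevs and
Yakary{\i}lmaz \cite{dy} obtained such languages with the help of an arbitrarily
slowly growing, but unbounded, counter. We show that no counter is needed.

{\em There is a two-way finite automaton, using fair coins and one further coin,
with the following property. For every set $H$ of positive integers there is a
bias $p\in[2^{-4/3},1/2]$ of the further coin for which the automaton recognizes,
with error probability at most $1/9$ on every input, a language Turing equivalent
to $H$.} By Eq.~(\ref{eq:coin}), a spin on any grid with $\eta\le3/4$ supplies
this coin for a suitable $\theta$, and $H$ may be the halting set.

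To prove this, we encode $H$ in the digits of a real number, as in
Ref.~\cite{adh}, but place that number in the exponent of the bias:
\be
\alpha=1+\sum_{j\in H}4^{-j},\qquad p=2^{-\alpha}.
\ee
The fractional part of $4^k\alpha$ is at most $1/3$, and for $k\ge1$ the integer
$\lfloor4^k\alpha\rfloor$ is odd exactly when $k\in H$. Consider the words
\be
\label{eq:word}
0^{n_1}\#\,0^{n_2}\#\cdots\#\,0^{n_{k-1}}\#\,1^{n_k}2^m,
\qquad k\ge2,\quad n_1=4,
\ee
where exponents denote repeated letters and all blocks are nonempty. Our language
consists of those with $n_j=4^j$ for all $j$ and $m=\lfloor4^k\alpha\rfloor$. It
is computable from $H$. Conversely, $H$ is computable from it, by finding the
correct $m$ for each $k$ and taking its parity.

The automaton first rejects any input not of the form (\ref{eq:word}), which
needs no randomness. It then uses Freivalds' method of comparing exponentially
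small probabilities \cite{freivalds}, in the product form given in
Ref.~\cite{dy}. Put $(x_j,y_j)=(4n_j,n_{j+1})$ for $j<k$, and
$(x_k,y_k)=(\alpha n_k,m)$. In one pass over the input, the automaton can
generate an event with either of the probabilities
\be
P_{\rm acc}=\prod_{j=1}^k2^{-24(x_j+y_j)},\qquad
P_{\rm rej}=2^{-12}\prod_{j=1}^k\frac{2^{-48x_j}+2^{-48y_j}}{2}.
\ee
To do so, it makes a bounded number of tosses at each letter and demands that all
come up heads. The tosses are fair, except for those that produce the factors
$2^{-24x_k}=p^{24n_k}$ or $2^{-48x_k}=p^{48n_k}$. For $P_{\rm rej}$, twelve
initial tosses give the prefactor, and one further fair toss on entering block
$j$ selects a term of the $j$th factor. Each block enters at most two factors, so
only two such selections have to be remembered at a time.

In each round the automaton chooses one of the two events by a fair toss. It
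accepts or rejects, respectively, if that event occurs, and otherwise rewinds and
starts again. It halts with probability 1, in an expected time at most
exponential in the input length. The odds of rejection to acceptance are
\be
\frac{P_{\rm rej}}{P_{\rm acc}}
=2^{-12}\prod_{j=1}^k\cosh\big[24(x_j-y_j)\ln2\big].
\ee
For a word of the language, $x_j=y_j$ for $j<k$ and $|x_k-y_k|\le1/3$, so the
odds are at most $2^{-12}\cdot2^8=1/16$. For any other word of the form
(\ref{eq:word}), either $|x_j-y_j|\ge1$ for some $j<k$, or $n_k=4^k$ and
$|x_k-y_k|\ge2/3$. Every factor is at least 1, so the odds are then at least
$2^{-12}\cdot2^{15}=8$. This proves the assertion.

What excludes such a machine is a condition on its laws. If the transition
probabilities are computable, any language recognized with bounded error is
decidable \cite{deleeuw}: one approximates the probabilities of acceptance and
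rejection from below until one of them exceeds $1/2$. Restrictions on the allowed
amplitudes play the same role in Ref.~\cite{arrighi}. CMQM also limits the
precision of the unitaries, and its conclusion about computability depends on
that further assumption. The assumption costs little memory. In our explicit
grid, take $\eta=1/(300T)$. Replace each gate, and the unitary that defines the
final basis, by the nearest member of a fixed finite set of unitaries that have
algebraic entries and are $\eta$-dense in operator norm. The model then consists
of finite tables of algebraic probabilities. Its error is at most
$(2T+1)\eta\le1/100$, and by Eq.~(\ref{eq:count}) its memory is at most
$(D-1)(\log_2T+19)$ bits. By Eq.~(\ref{eq:memory}), uncomputable rules could save
only a bounded number of bits per amplitude.

This work has separated two consequences that were attributed to a finitely
fine-grained Hilbert space. Decoherence does follow from finite memory, for every
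encoding, and its least rate is of order $2^{-\mu}$ per generic step. The
Church-Turing thesis does not follow, even for an observer with finitely many
internal states. It does follow if the transition probabilities are computable,
and this is compatible with nearly optimal use of the memory. We have not
determined the exact value of $\gamma$ in finite dimension, or how the least
memory depends on an error tolerance that tends to zero.

\end{document}
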